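# Local mixing cannot restore Kolmogorov scaling in a Langevin cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We place the nonlinear Langevin cascade studied by Uhlig and Eggers on a tree of eddies in $d\ge1$ dimensions, and add mixing between eddies of equal size. We prove that the structure functions of every order $p>3$ depart from classical scaling by a power of the scale. This holds for every nonzero noise strength, every strength of local mixing and every stationary state, uniformly in the length of the cascade. No expansion, closure or scaling hypothesis is used. For weak noise and hierarchical mixing, the intermittency exponent is bounded above and below by multiples of the noise variance. Mixing of infinite range, in contrast, restores classical scaling up to order six once its rate is eight times that variance.

PACS numbers: 47.27.Eq, 47.27.Jv, 02.50.Ey

## I. INTRODUCTION

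In the cascade picture of turbulence, an eddy hands its energy to eddies a little smaller than itself. If the small scales remember only the mean rate of this transfer, velocity differences over a distance $r$ have moments of size $r^{\zeta_p}$ with $\zeta_p=p/3$ [1]. The objection, which goes back to Landau [2], is that the transfer fluctuates, and that each step inherits the fluctuations of the steps before it. One then expects corrections to the exponents, usually measured by $\mu=2-\zeta_6$.

Uhlig and Eggers [3] argued that local coupling makes such corrections unavoidable. They matched a mode-reduced Navier–Stokes equation to the Langevin cascade of Ref. [4], which has a transfer amplitude $D$ and a noise amplitude $R$. Lowest-order perturbation theory gave $\mu=0.42\,R^2/D$, in agreement with their simulations. Their cascade has only one eddy per scale, and they identified the missing spatial structure as its main defect, branching being a likely source of further intermittency [4,5]. They also pointed to one possible exception to their conclusion, due to Kraichnan [6]: strong mixing in space might erase the fluctuations as fast as they are produced.

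Since then, a formal weak-noise theory of the exponents has been developed for linear and nonlinear chains of shells, based on a hidden scaling symmetry [7]. Exact exponents are known for a chain that does not conserve energy [8], and for time-independent solutions on trees [9,10]. Armstrong and Zahedi [11] have proved anomalous scaling, with the leading coefficient, for a linear scalar equation with a small parameter. Closest to our question is the work of Zirilli *et al.* [12], who simulate a nonlinear jump process on a tree. They find that spatial rearrangements weaken intermittency without removing it. We know of no proof of intermittency for a nonlinear, energy-conserving cascade with spatial mixing.

Here we give such a proof, for the transfer law of Ref. [3] extended to a tree. There are three results.

1. Local mixing never restores classical scaling. For any noise strength and any mixing strength, $\zeta_p<p/3$ for all $p>3$.
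2. For weak noise and hierarchical mixing, including no mixing at all, $\mu$ lies between two positive multiples of $R^2/D$.
3. Kraichnan's exception does occur for mixing of infinite range. At weak noise, the rate required is of order $R^2/D$.

The mechanism is competition between neighboring eddies. We construct a weighted difference of their energies whose drift consists only of a difference of fluxes at a much smaller scale. Noise keeps producing this imbalance, so the small-scale flux must be uneven enough to remove it. Imbalances created at different scales affect orthogonal components of the flux, and their effects add up. Two ingredients are borrowed. The mean current is a linear expression in $E^{3/2}$, as in the gradient systems of statistical mechanics [13] and in the flux laws of Refs. [4,12]. The flux is treated as a martingale in scale, as in the theory of multiplicative cascades [14].

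Section II defines the model, and Section III constructs the imbalance. The first result is proved in Section IV and the other two in Section V.

## II. THE CASCADE MODEL

### A. Transfer between scales

The eddies of level $\ell=0,\dots,N$ are the dyadic cubes of side $2^{-\ell}$ in the $d$-dimensional unit torus. An eddy $v$ has a level $|v|$, a parent $v'$ and $b=2^d$ children. Its energy per unit mass is $E_v$. With $\lambda=2^{2/3}$ we put

$$x_v=\lambda^{|v|}E_v,\qquad P_v=x_v^{3/2},$$

so that the classical solution is $P_v=1$. The equations of motion are

$$dE_v=dJ_v-\frac1b\sum_{w'=v}dJ_w-(\mathcal MP)_v\,dt, \tag{1}$$

$$dJ_v=(2P_{v'}-P_v)\,dt+\big(2s\lambda^{-|v|}\big)^{1/2}(x_{v'}x_v)^{5/8}\,dW_v . \tag{2}$$

The $W_v$ are independent Wiener processes, and we use Itô's convention. Equation (2) is the nondimensional transfer of Ref. [3], with noise variance

$$s=2^{11/6}R^2/D>0 .$$

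The top eddy receives $dJ=dt$. On level $N$ the transfer to the children is replaced by the drain $P_v\,dt$, which acts as an eddy viscosity.

We regard $E_\ell,x_\ell,P_\ell$ as piecewise constant fields of the position $\mathbf r$. Let $\mathsf Q_\ell$ denote averaging over the cubes of level $\ell$, and let $\Delta_\ell=\mathsf Q_{\ell+1}-\mathsf Q_\ell$. If $\mathcal L$ is the generator of the process, then for $0<j<N$

$$\mathcal LE_j=2P_{j-1}-3P_j+\mathsf Q_jP_{j+1}-\mathcal MP_j . \tag{3}$$

### B. Mixing in space

Mixing acts within each level and has the same nonlinearity as the transfer:

$$(\mathcal MP)_v=\sum_w\gamma_{vw}(P_v-P_w)+\kappa_\infty(P_v-1).$$

The rates $\gamma_{vw}$ are symmetric and nonnegative, and $\sum_w\gamma_{vw}+\kappa_\infty\le K$. The mixing strength $K$ is finite but arbitrarily large. The last term is mixing of infinite range, in which an eddy exchanges energy with the mean of an infinitely extended homogeneous system. We consider two geometries.

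*Diffusive mixing.* An eddy is coupled to its translate by $\mathbf z\in\mathbb Z^d$ side lengths at a rate $\gamma(\mathbf z)=\gamma(-\mathbf z)$, with $\sum|\mathbf z|\gamma(\mathbf z)<\infty$. Nearest-neighbor diffusion is an example.

*Hierarchical mixing.* An eddy relaxes at a rate $\kappa_m\ge0$ to the mean over a cube $2^m$ times its size:

$$\mathcal MP_j=\sum_{m\ge1}\kappa_m(P_j-\mathsf Q_{j-m}P_j)+\kappa_\infty(P_j-1),$$

where $\mathsf Q_i=\mathsf Q_0$ for $i<0$. In this case we define

$$K_i=\kappa_\infty+\sum_{m\ge i}\kappa_m,\qquad K=K_1,\qquad \Lambda_i=\prod_{1\le j<i}(1+K_j).$$

We call the mixing **local** if $\kappa_\infty=0$ and it is either diffusive, or hierarchical with

$$\sum_i\Lambda_i^{-2}=\infty . \tag{4}$$

Condition (4) is weak. It allows any rates that decay like a power of the distance $2^m$. It even holds if $K_i\le1/(2i)$ for large $i$.

### C. Stationary states

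Write $2\Gamma(F,G)\,dt$ for the covariation of two observables, and $\Gamma(F)=\Gamma(F,F)$. We first check that stationary states exist. In this paragraph only, constants may depend on $N$. For $0<\epsilon\le1/2$ let $V=\sum_\ell[1+\epsilon(N-\ell)]\,\mathsf Q_0E_\ell$. Then

$$\mathcal LV\le C-\epsilon\sum_\ell\mathsf Q_0P_\ell\le C-c\epsilon V^{3/2},\qquad \Gamma(V)\le C\epsilon^2V^{5/2}.$$

For any $m\ge2$, a small enough $\epsilon$ therefore gives $\mathcal LV^m\le C-cV^{m+1/2}$. Next, the Itô correction to $\log x_v$ consists of terms

$$x_v^{-3/4}x_w^{5/4}=(P_w/x_v)^{3/4}\,(x_w^{1/2})^{1/4},$$

where $w$ is the parent or a child of $v$. Young's inequality absorbs them into the inflow from $w$. This gives $-\mathcal L\log x_v\le CV^{1/2}-cP_{v'}/x_v$, with $P_{v'}=1$ for the top eddy. Thus $V^m-\sum_v\log x_v$ tends to $+\infty$, and its drift to $-\infty$, at infinity and on the boundary of the positive orthant. By Khasminskii's criteria [15], solutions stay positive for all times and a stationary state exists. In every stationary state all positive moments are finite.

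From now on we fix any stationary state. The brackets $\langle\cdot\rangle$ and the norms $\|\cdot\|_q$ refer to the average over this state and over $\mathbf r$. Constants $c,C>0$ do not depend on $N$, on the levels involved or on the state.

Itô's formula gives $\langle\mathcal LF\rangle=0$ whenever $F$ is twice differentiable in the open orthant, $|F|$ and $\Gamma(F)$ are polynomially bounded, and $\mathcal LF$ is bounded below by a polynomial. All functions used below have these properties. We use the local time unit by setting $\mathcal L_\ell=\lambda^{-\ell}\mathcal L$ and $\Gamma_\ell=\lambda^{-\ell}\Gamma$.

Averaging (1) gives a linear system for the numbers $\langle P_\ell\rangle$. By the maximum principle its only solution is

$$\langle P_\ell\rangle=1 .$$

Hence $\zeta_3=1$, and the term $\kappa_\infty$ supplies no energy on average. To avoid assuming that the other exponents exist, we state our results in terms of

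$$M_p(n)=\max_{\ell\le n}\,2^{p\ell/3}\langle E_\ell^{p/2}\rangle=\max_{\ell\le n}\,\langle P_\ell^{p/3}\rangle .$$

Classical scaling requires $M_p$ to be bounded. A bound $M_p(n)\ge c\,2^{\delta n}$ forces $\zeta_p\le p/3-\delta$ in any power law $\langle E_\ell^{p/2}\rangle\sim2^{-\zeta_p\ell}$.

## III. ENERGY IMBALANCE BETWEEN EDDIES

Fix $1<q\le2$ and a level $n<N$ at which the flux is observed. Put $k=3q/2$ and

$$a_\ell=\|P_\ell\|_q=\|x_\ell\|_k^{3/2}\ge1 .$$

For a conditional expectation $\mathsf Q$, the martingale convexity inequality [16] states that $\|\phi\|_q^2\ge\|\mathsf Q\phi\|_q^2+(q-1)\|\phi-\mathsf Q\phi\|_q^2$. Iterating it gives, for any random field $\phi$,

$$(q-1)\sum_\ell\|\Delta_\ell\phi\|_q^2\le\|\phi\|_q^2 . \tag{5}$$

**Proposition.** *Let the mixing be hierarchical with $\kappa_\infty\le1/10$, or diffusive with $\kappa_\infty=0$. Put $\omega_i=\Lambda_i^{-2}$ in the first case and $\omega_i=1$ in the second. There is an integer $L\ge1$ such that for every $\ell\le n-L$ one can find a linear function $H_\ell$ of the energies, depending on $\mathbf r$, with the following properties:*

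$$\mathcal L_\ell H_\ell=-Y_\ell,\qquad \sum_{\ell\le n-L}\omega_{n-\ell}\|Y_\ell\|_q^2\le C(a_n^2+a_{n+1}^2), \tag{6}$$

$$\|H_\ell\|_k\le C\sum_{i=1}^{n-\ell}2^{-i/2}\|x_{\ell+i}\|_k, \tag{7}$$

$$\Gamma_\ell(H_\ell)\ge cs\,(x_{v'}x_v)^{5/4}. \tag{8}$$

*Here $v$ is a descendant, at most $L$ levels down, of the level-$\ell$ cube containing $\mathbf r$, and is chosen independently of the energies. The constants do not depend on $s$ or $\kappa_\infty$.*

### A. Hierarchical mixing

We take $L=1$. Define $h_0=0$, $h_1=1$ and

$$2h_{i+1}-(3+K_i)h_i+h_{i-1}=0 .$$

Since $2(h_{i+1}-h_i)=h_i-h_{i-1}+K_ih_i$, the sequence increases. It follows that $2h_{i+1}-h_i\le(1+K_i)(2h_i-h_{i-1})$, and so $h_i\le2\Lambda_i\le C2^{i/6}$. With $I=n-\ell$ put

$$H_\ell=\sum_{i=1}^{I}h_i\lambda^{-i}\,\Delta_\ell x_{\ell+i}. \tag{9}$$

The bound (7) is immediate.

Let $\pi_i=\Delta_\ell P_{\ell+i}$, so that $\pi_0=0$. The operator $\Delta_\ell\mathsf Q_{\ell+i-m}$ equals $\Delta_\ell$ for $m<i$ and vanishes otherwise. Hence (3) gives

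$$\mathcal L\,\Delta_\ell E_{\ell+i}=2\pi_{i-1}-(3+K_i)\pi_i+\pi_{i+1}.$$

When we multiply by $h_i$ and sum by parts, only the boundary terms remain:

$$Y_\ell=2h_{I+1}\,\Delta_\ell P_n-h_I\,\Delta_\ell P_{n+1}.$$

Since $h_{I+1}\le C\Lambda_I$, inequality (5) gives (6).

Finally, let $v$ be the level-$(\ell+1)$ cube containing $\mathbf r$. The noise $W_v$ enters (9) only through $E_v$, whose coefficient is $\lambda^\ell(1-1/b)$. This gives (8) with $c=1/(4\lambda)$.

### B. Diffusive mixing

Now energy crosses the boundaries of all cubes, and the weights in $H_\ell$ must be built from a random walk.

*The walk.* A walker jumps to a uniformly chosen child at rate 2, to the parent (if there is one) at rate 1, and sideways by $\mathbf z$ at rate $\gamma(\mathbf z)$. It stops on level $n+1$. For a field $f$ on that level, let $g_j=T_jf$ be the expected final value of $f$ for a walker started on level $j$. The level evolves independently of the position, and every kind of jump maps a uniform distribution to a uniform one. So $T_j$ is doubly stochastic, and its adjoint $T_j^*$ contracts all $L^q$ norms. Conditioning on the first jump gives

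$$2\mathsf Q_jg_{j+1}-3g_j+g_{j-1}-\mathcal Mg_j=0,\qquad 1\le j\le n .$$

Suppose that $g_j=0$ for all $j\le\ell$. Then also $\mathsf Q_\ell g_{\ell+1}=0$, and summation by parts in (3) gives

$$\mathcal L\sum_{j=\ell+1}^n\int g_jE_j=-\int f\,\Pi,\qquad \Pi=2P_n-T_n^*P_{n+1}. \tag{10}$$

The field $\Pi$ does not depend on $\ell$, and $\|\Pi\|_q\le2a_n+a_{n+1}$.

*Choice of $f$.* Start the walker in a uniformly chosen child of a level-$\ell$ cube $u$, and kill it if it returns to level $\ell$. Let $\mathsf Cf(u)$ be the expected final value of $f$, with killed walkers counted as zero. If $\mathsf Cf=0$, the Markov property gives $g_j=0$ for $j\le\ell$, as required.

Let $\chi_u$ be the indicator of $u$. Let $\psi_u$ equal $\pm1$ on the two halves of $u$ along the first axis, and zero elsewhere. By translation invariance,

$$\mathsf C\chi_u=\sum_{\mathbf z}\alpha(\mathbf z)\chi_{u+\mathbf z},\qquad \mathsf C\psi_u=\sum_{\mathbf z}\beta(\mathbf z)\chi_{u+\mathbf z},$$

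where $\mathbf z$ runs over the periodic grid of level $\ell$. We have $|\beta|\le\alpha$ and $\sum\alpha\le1$. Also $\sum\beta=0$, because a uniform starting point leads to a uniform end point. Put

$$f_u=\sum_{\mathbf z}\big[\alpha(\mathbf z)\psi_{u+\mathbf z}-\beta(\mathbf z)\chi_{u+\mathbf z}\big].$$

Since convolutions commute, $\mathsf Cf_u=0$. For $\mathbf r\in u$ we take $f=f_u$ and define

$$H_\ell=\lambda^\ell b^\ell\sum_{j=\ell+1}^n\int g_jE_j,\qquad Y_\ell=b^\ell\int f_u\,\Pi .$$

Then $\mathcal L_\ell H_\ell=-Y_\ell$ by (10). The bound (7) follows from $\int g_jx_j=\int f_u\,T_j^*x_j$ and $|f_u|\le2\sum\alpha(\mathbf z)\chi_{u+\mathbf z}$.

*Displacement of the walker.* A walker started on level $\ell+i$ is killed with probability at most $2^{-i}$. Before it is killed or stopped, it spends an expected time at most $\min(1,2^{j-\ell-i})$ on level $j$. There its center moves with mean speed at most $C2^{-j}$. Its expected path length is therefore at most

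$$C(i+1)\,2^{-\ell-i}. \tag{11}$$

For $i=1$ this gives $\sum|\mathbf z|\alpha(\mathbf z)\le C$.

*Proof of (6).* The terms with $\psi$ contribute at most $\|\Delta_\ell\Pi\|_q$ to $\|Y_\ell\|_q$. Since $\sum\beta=0$, the remaining terms involve only increments of $\mathsf Q_\ell\Pi=\mathsf Q_0\Pi+\sum_{j<\ell}\Delta_j\Pi$. A shift by one level-$\ell$ cube changes $\Delta_j\Pi$ only on a fraction $2^{j+1-\ell}$ of each level-$(j+1)$ cube. Using the first moment of $\alpha$, we find

$$\|Y_\ell\|_q\le C\sum_{j\le\ell}2^{-(\ell-j)/q}\|\Delta_j\Pi\|_q .$$

Squaring, summing over $\ell$ and applying (5) proves (6).

*Proof of (8).* Choose children $v_\pm$ in the two halves of $u$. For $i\ge2$, choose cubes $w_\pm$ of level $\ell+i$ that touch the centers of $v_\pm$. By (11), a walker started in $w_\pm$ is killed or ends outside $v_\pm$ with probability at most $\epsilon_i=C(i+1)2^{-i}$.

Fix $i_0$ with $\epsilon_{i_0}\le1/2$. A walker below $u$ reaches the corresponding $w_+$ by direct downward jumps with probability bounded below. Hence $\alpha(0)\ge\alpha_*>0$ whenever $\ell+i_0\le n$. Now fix $L\ge i_0$ with $8\epsilon_L\le\alpha_*$, and take $i=L$. We have $|f_u|\le2$, and $f_u=\pm\alpha(0)-\beta(0)$ on $v_\pm$. Therefore

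$$g(w_+)-g(w_-)\ge2\alpha_*-8\epsilon_L\ge\alpha_* .$$

On one of the two paths from $u$ down to $w_\pm$ there is thus an eddy $v$ with $|g(v)-g(v')|\ge\alpha_*/(2L)$. The coefficient of $dJ_v$ in $dH_\ell$ is $\lambda^\ell b^{\ell-|v|}[g(v)-g(v')]$, which gives (8). ∎

## IV. INTERMITTENCY CORRECTIONS

**Theorem 1.** *Let $d\ge1$ and $s>0$, and let the mixing be local. For every $p>3$ there are $c,\delta>0$ such that*

$$M_p(n)\ge c\,2^{\delta n}$$

*for all $N$, all stationary states and all $n\le N$.*

Since $\|P_\ell\|_q$ increases with $q$, it suffices to treat $p=3q$ with $1<q\le5/3$. Then $r=k-\tfrac12$ lies in $(1,2]$. In this section constants may depend on $s$ and $q$.

### A. The noise on a single bond

The noise in (8) vanishes if either of the two eddies is empty. We therefore show first that a parent keeps its child supplied, and then that the noise must be balanced by $Y$.

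Let $(u,v)$ be a parent and child with $|u|=j$ and $|v|<N$. The pair may depend on $\mathbf r$, but not on the energies. Write $x=x_u$ and $y=x_v$. Let $Z$ be the sum of $x_w$ over $u$, its parent, its children and the children of $v$.

**Lemma.** *(i) If $\|Z\|_k\le B\|x\|_k$, then $\|y\|_k\ge c(B)\|x\|_k$.*

*(ii) Let $H$ be linear in the energies, with $\mathcal L_jH=-Y$ and $\Gamma_j(H)\ge c_0(xy)^{5/4}$. If $\|Z\|_k+\|H\|_k\le B\|x\|_k$, then $\|Y\|_q\ge c(B,c_0)\|x\|_k^{3/2}$.*

*Proof.* (i) From (1) and (2),

$$\mathcal L_jx\ge-(3+K)x^{3/2},\qquad \mathcal L_jy\ge2\lambda x^{3/2}-\lambda(3+K)y^{3/2},$$

$$\Gamma_j(x)\le C(xZ)^{5/4},\qquad\Gamma_j(y)\le C(yZ)^{5/4},\qquad|\Gamma_j(x,y)|\le C(xy)^{5/4}.$$

Put $S=x+y$ and $F=xyS^{r-2}$. Then

$$(r-1)\,xS^{r-2}\le F_y\le xS^{r-2},\qquad F_{yy}\ge-2xS^{r-3},\qquad|F_{xy}|\le2S^{r-2},$$

and the same holds with $x$ and $y$ exchanged. Since $S\le Z$,

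$$\mathcal L_jF\ge2(r-1)\,x^{5/2}S^{r-2}-C\,xy\,S^{r-11/4}Z^{5/4}.$$

As $xy\le(xy)^{1/8}S^{7/4}$, the last term is at most $C(xy)^{1/8}Z^{k-1/4}$. If $y\le x$, the first term is at least $(r-1)x^k$. If $y>x$, we have directly $x^k\le(xy)^{1/8}Z^{k-1/4}$. Stationarity thus gives

$$\langle x^k\rangle\le C\big\langle(xy)^{1/8}Z^{k-1/4}\big\rangle . \tag{12}$$

The right side is at most $C\|y\|_k^{1/8}\|Z\|_k^{k-1/8}$, which proves (i).

(ii) For $0<\theta\le1$ let $U=(H^2+\theta^2x^2)^{1/2}$. As a function of $(H,\theta x)$, the Hessian of $U^r$ is at least $r(r-1)U^{r-2}$ times the identity. Using $\langle\mathcal LU^r\rangle=0$ and $U^{r-2}\le(\theta x)^{r-2}$, we obtain

$$(r-1)c_0\big\langle U^{r-2}(xy)^{5/4}\big\rangle\le\big\langle U^{r-1}|Y|\big\rangle+(3+K)\theta^r\langle x^k\rangle . \tag{13}$$

Let $Z_*=Z+|H|$, so that $U\le Z_*$ and $\|Z_*\|_k\le B\|x\|_k$. By (12) and Hölder's inequality,

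$$\langle x^k\rangle\le C\big\langle Z_*^{r-2}(xy)^{5/4}\big\rangle^{1/10}\big\langle Z_*^k\big\rangle^{9/10}.$$

Since $r\le2$, the left side of (13) is therefore at least $c\langle x^k\rangle$, with $c$ independent of $\theta$. We choose $\theta$ so small that the last term of (13) is at most half of this.

Finally $(r-1)q/(q-1)=k$, so $\langle U^{r-1}|Y|\rangle\le\|Y\|_q\|Z_*\|_k^{r-1}$. As $k-(r-1)=3/2$, this proves (ii). ∎

### B. Accumulation along the cascade

Fix $B\ge1$ and set $a_{-1}=0$. Call a level $\ell\le n-L$ *regular* if

$$a_j\le B\,2^{(j-\ell)/2}a_\ell\qquad\text{for }\ell-1\le j\le n+1 .$$

On a regular level $\|x_{\ell+i}\|_k\le B^{2/3}2^{i/3}\|x_\ell\|_k$, so (7) gives $\|H_\ell\|_k\le C(B)\|x_\ell\|_k$. The same bound holds for $\|Z\|_k$ on every bond between the level-$\ell$ cube and the eddy $v$ of (8). Indeed, as $\mathbf r$ varies, each eddy involved has a distribution bounded by a constant times the uniform one.

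We apply part (i) of the Lemma successively along these bonds, of which there are at most $L$. This gives $\|x_{v'}\|_k\ge c(B)\|x_\ell\|_k$. Part (ii), applied to the bond $(v',v)$, then gives $\|Y_\ell\|_q\ge c(B)\,a_\ell$.

On an irregular level, $a_\ell^2\le B^{-2}2^{\ell-j}a_j^2$ for some $j$ in the range above. In both cases,

$$a_\ell^2\le C(B)\|Y_\ell\|_q^2+B^{-2}\sum_{j=\ell-1}^{n+1}2^{\ell-j}a_j^2 .$$

Multiply by $\omega_{n-\ell}$ and sum over $\ell\le n-L$. The weights satisfy $\omega_{i+1}\le\omega_i\le(1+K)^2\omega_{i+1}$. Thus for $j\le n-L$, the total coefficient of $a_j^2$ on the right is at most $4(1+K)^2B^{-2}\omega_{n-j}$. Taking $B^2=8(1+K)^2$ absorbs these terms, and (6) yields

$$\sum_{i=L}^n\omega_i\,a_{n-i}^2\le C\sum_{j=n-L+1}^{n+1}a_j^2,\qquad L\le n<N . \tag{14}$$

This renewal inequality says that the fluctuations near level $n$ dominate a weighted sum of those on all earlier levels. Let $\Sigma_m=\sum_{j\le m}a_j^2$. Summing (14) over $n\le m$ gives

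$$\Sigma_{m+1}\ge c_2\sum_{i=L}^m\omega_i\,\Sigma_{m-i},\qquad m<N, \tag{15}$$

with $c_2>0$. For local mixing $\sum\omega_i=\infty$. So there are $m_0$ and $\delta_0>0$ such that

$$c_2\sum_{i=L}^{m_0}\omega_i\,2^{-\delta_0(i+1)}\ge1 . \tag{16}$$

The bound $\Sigma_m\ge2^{\delta_0(m-m_0)}$ holds for $m\le m_0$, because $\Sigma_m\ge1$. By (15), (16) and induction it holds for all $m\le N$. Since $M_p(n)^{2/q}\ge\Sigma_n/(n+1)$, Theorem 1 follows with any $\delta<q\delta_0/2$. ∎

## V. SIZE OF THE CORRECTIONS

We now determine how the sixth-order correction depends on the noise, and how much mixing of infinite range is needed to remove it. Put $A_\ell=\langle P_\ell^2\rangle=4^\ell\langle E_\ell^3\rangle$.

**Theorem 2.** *(a) Let the mixing be of any type. If $\kappa_\infty\ge8s$, then $1\le A_\ell\le8$ on all levels. If $s\le1/96$, then $A_\ell\le8(1+48s)^\ell$ for every $\kappa_\infty\ge0$.*

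*(b) Let the mixing be hierarchical, with $\sum_{m\ge1}m\kappa_m<\infty$. There is $c_1>0$ such that, for $s\le c_1$ and $\kappa_\infty\le c_1s$,*

$$M_6(n)\ge c(s)\,2^{c_1sn}\qquad\text{for all }n\le N .$$

In the regime of (b), the exponent $\mu$, if it exists, therefore obeys

$$c_1s\le\mu\le70\,s . \tag{17}$$

For $\kappa_\infty\ge8s$, on the other hand, Hölder's inequality and $\langle P_\ell\rangle=1$ give $\zeta_p=p/3$ for all $0\le p\le6$. In this section constants do not depend on $s$ or $\kappa_\infty$ unless indicated.

### A. Upper bound

Define

$$G_\ell=\langle(P_\ell-P_{\ell-1})^2\rangle,\qquad X_\ell=\langle P_\ell\,\mathcal MP_\ell\rangle,\qquad\Phi_\ell=G_\ell+\tfrac12G_{\ell+1}+X_\ell .$$

By the symmetry of the rates, $X_\ell=\frac12\langle\sum_w\gamma_{vw}(P_v-P_w)^2\rangle+\kappa_\infty\langle(P_\ell-1)^2\rangle$. Hence

$$X_\ell\ge\kappa_\infty(A_\ell-1),\qquad\|\mathcal MP_\ell\|_2^2\le2KX_\ell .$$

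We apply stationarity to $\frac25x_\ell^{5/2}$ and use $2\langle P_{\ell-1}P_\ell\rangle=A_{\ell-1}+A_\ell-G_\ell$. This gives the exact balance

$$\Phi_\ell=A_{\ell-1}-\tfrac32A_\ell+\tfrac12A_{\ell+1}+I_\ell . \tag{18}$$

It holds for $0\le\ell\le N$, with the conventions $A_{-1}=1$, $A_{N+1}=A_N$ and $G_0=G_{N+1}=0$. By Young's inequality, the Itô term satisfies

$$I_\ell=\tfrac32\big\langle x_\ell^{1/2}\,\Gamma_\ell(x_\ell)\big\rangle\le2s(A_{\ell-1}+A_\ell+A_{\ell+1}).$$

Let $1\le z\le3/2$, and suppose that $\rho=\max_{0\le\ell\le N}A_\ell z^{-\ell}$ exceeds 8. At a level where the maximum is attained, $A_{\ell\pm1}\le\rho z^{\ell\pm1}$. Equation (18) then gives

$$0\le\kappa_\infty+\rho z^\ell\Big[\frac{(z-1)(z-2)}{2z}+2s\Big(\frac1z+1+z\Big)-\kappa_\infty\Big].$$

The bracket is at most $7s-\kappa_\infty-(z-1)/6$. For $z=1$ and $\kappa_\infty\ge8s$ it is at most $-\kappa_\infty/8$. For $z=1+48s$ it is at most $-s-\kappa_\infty$. Either case contradicts $\rho>8$, which proves (a). ∎

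### B. Lower bound

To obtain the correct power of $s$, we use the fact that (18) keeps the state close to a locally uniform flux. Take $q=2$ and $\kappa_\infty\le s\le1/96$. For $1\le\ell<n$ let $H=H_\ell$ be given by (9), and write $x=x_\ell$ and $y=x_{\ell+1}$. Put

$$\Psi_\ell=\sum_{j=\ell}^n2^{-(j-\ell)/2}\Phi_j .$$

We have $x^{1/2}|x_{\ell+i}-x|\le|P_{\ell+i}-P_\ell|$. Moreover, $\Delta_\ell$ annihilates $x$ and commutes with multiplication by it. Hence

$$\|x^{1/2}H\|_2\le C\sum_{i=1}^{n-\ell}2^{-i/2}\sum_{j=1}^iG_{\ell+j}^{1/2}\le C\,\Psi_\ell^{1/2}.$$

Also $\mathcal L_\ell x=2(P_{\ell-1}-P_\ell)+\mathsf Q_\ell(P_{\ell+1}-P_\ell)-\mathcal MP_\ell$. Together these give

$$\langle xH^2\rangle+\langle(\mathcal L_\ell x)^2\rangle+G_{\ell+1}\le C\Psi_\ell . \tag{19}$$

Now consider $F=x^{3/2}U$, with $U=(H^2+\theta^2x^2)^{1/2}$ and $\theta\le1$. Its derivatives satisfy

$$|F_H|\le x^{3/2},\qquad0\le F_x\le\tfrac52\big(x^{1/2}|H|+\theta x^{3/2}\big),$$

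$$F_{HH}=\theta^2x^{7/2}U^{-3},\qquad F_{xx}\ge0,\qquad|F_{xH}|\le\tfrac32x^{1/2}.$$

On the event that $|H|\le\theta x$ and $y\ge x/2$, inequality (8) gives $F_{HH}\Gamma_\ell(H)\ge c(s/\theta)x^3$. Off this event, $x^3\le\theta^{-2}xH^2+3(P_{\ell+1}-P_\ell)^2$. The only noises common to $x$ and $H$ act between the level-$\ell$ eddy and its children, so

$$\big\langle x^{1/2}|\Gamma_\ell(x,H)|\big\rangle\le Cs(A_\ell+A_{\ell+1}).$$

Inserting these bounds and (19) into $\langle\mathcal LF\rangle=0$, we obtain

$$\frac{cs}{\theta}\big(A_\ell-C\theta^{-2}\Psi_\ell\big)\le A_\ell^{1/2}\|Y_\ell\|_2+C\big[\Psi_\ell+\theta^2A_\ell+s(A_\ell+A_{\ell+1})\big].$$

Choose $\theta=Bs^{1/2}$, where $B\ge1$ and $s\le B^{-10}$. Multiplying by $\theta/(cs)$ and using Young's inequality gives

$$A_\ell\le\frac{CB^2}{s}\|Y_\ell\|_2^2+\frac C{B^2}\Big(\frac{\Psi_\ell}s+A_\ell+A_{\ell+1}\Big). \tag{20}$$

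We sum (20) with the weights $\hat\omega_i=(1+\kappa_\infty)^{-2i}$. Since $\sum m\kappa_m<\infty$, we have $\hat\omega_i\le C\Lambda_i^{-2}$, so (6) applies to these weights. Let $\mathcal S=\sum_{\ell=1}^{n-1}\hat\omega_{n-\ell}A_\ell$.

The linear part of (18) annihilates constants, and neighboring weights differ by a factor $1+O(s)$. Summation by parts therefore gives

$$\sum_{\ell=1}^{n-1}\hat\omega_{n-\ell}\Psi_\ell\le C\sum_{j=1}^n\hat\omega_{n-j}\Phi_j\le Cs\,\mathcal S+C(A_0+A_n+A_{n+1}).$$

By part (a), $A_0\le8\le8A_n$. Thus (20) implies

$$\mathcal S\le\frac{CB^2}{s}(A_n+A_{n+1})+\frac C{B^2}\,\mathcal S .$$

We fix $B$ large enough to absorb the last term. For all sufficiently small $s$ it follows that

$$s\sum_{i=1}^n\hat\omega_iA_{n-i}\le C(A_n+A_{n+1}).$$

This is (14) with $L=1$ and an explicit factor $s$. Hence (15) holds with weights $\hat\omega_i$ and with $c_2=cs$. Take $\delta_0=2c_1s$ and $\kappa_\infty\le c_1s$. Then

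$$c_2\sum_{i\ge1}\hat\omega_i\,2^{-\delta_0(i+1)}=\frac{cs\,2^{-\delta_0}}{(1+\kappa_\infty)^22^{\delta_0}-1}\ge\frac{c'}{c_1}.$$

This exceeds 1 if $c_1$ is small, so (16) holds for some finite $m_0$. The induction of Section IV now proves (b). ∎

## VI. DISCUSSION

For the Langevin cascade on a tree, the claim of Uhlig and Eggers that local coupling forces anomalous scaling is a theorem, and it holds far outside the perturbative regime. It survives diffusion of any finite strength, as well as hierarchical mixing with very heavy tails. The proportionality $\mu\propto R^2/D$, which they obtained at lowest order for the chain, holds on the tree in the sense of the two-sided bound (17).

Whether Kraichnan's exception applies depends on the range of the mixing. Strong local mixing can make $c_2$ in (15) very small, but no positive constant can offset the divergence of $\sum\omega_i$. Mixing of infinite range makes this sum finite, and a competition between noise and mixing becomes possible. At weak noise, Theorem 2 places the change from anomalous to classical sixth-order scaling between $\kappa_\infty=c_1s$ and $\kappa_\infty=8s$. The structure is that of the renewal criterion in pinning models [17]. This suggests that (4) is also necessary for intermittency to persist at arbitrarily weak noise, but we have not proved it.

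The results have several limits. The lower bounds use branching, so they do not cover the single chain $b=1$, for which $\Delta_\ell=0$. They do not apply to the deterministic mode systems of Ref. [3] or to the Navier–Stokes equation. Mixing is modeled by a nonlinear eddy diffusion, without advection of the eddies themselves. Finally, we have bounded the growth of the structure functions without proving that limiting exponents exist, and the constants in (17) are not sharp. Computing the leading coefficient of $\mu$ as a function of the mixing is the natural next step.
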